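\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tbin}[2]{\binom{#1}{#2}_{\!+}}
\newcommand{\Pall}{\mathcal P_{N;m}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
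\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Minima in arbitrary characteristic]
{Minima of higher Milnor and Tjurina numbers in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the least higher Milnor and Tjurina numbers of hypersurface
singularities of multiplicity $m$ in $N$ variables over every infinite
field, extending a theorem of Hu, Yau, Yu, and Zuo over $\mathbb C$.
If the characteristic does not divide $m$, the complex formulas persist,
although Fermat tangent cones may no longer attain them. If it divides
$m$, every Milnor minimum increases by $((m-1)^N-(-1)^N)/m$. The $k$-th
Tjurina minimum then increases by one if $N$ is odd and
$2k\le(N-1)(m-2)$, and is otherwise unchanged. The proof rests on a
Lefschetz theorem for general Jacobian algebras in all characteristics.
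When $m$ is invertible, in particular over $\mathbb C$, we also identify
all germs attaining each Tjurina minimum.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and the minimum theorem}

\subsection{The invariants and the ground field}

The purpose of this paper is to compute how small the higher Milnor and
Tjurina numbers of a singularity of given multiplicity can be, with no
restriction on the characteristic.

Let $\K$ be an infinite field of characteristic $p\ge0$. Put
$P=\K[x_1,\ldots,x_N]$ and $\OO=\K[\![x_1,\ldots,x_N]\!]$, and let
$\nn\subset P$ and $\mm\subset\OO$ be the ideals generated by the
variables. We write $J(f)=(f_{x_1},\ldots,f_{x_N})$, in $P$ or in $\OO$
according to context. All dimensions of vector spaces are taken over $\K$.

\begin{definition}
The higher Milnor and Tjurina numbers of $f\in\mm^2$ are
\[
 \mu_k(f)=\dim\OO/\mm^kJ(f),\qquad
 \tau_k(f)=\dim\OO/(f,\mm^kJ(f)),\qquad k\ge0.
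\]
\end{definition}

For $N\ge1$ and $m\ge2$, let
\[
 \Pall=\{f\in P:\ \ord f=m,\ \mu_0(f)<\infty\}.
\]
We expand $f=F+g+\cdots$, with $F\in P_m$ and $g\in P_{m+1}$.
We call $m$ \emph{tame} if $m\ne0$ in $\K$, and \emph{wild} otherwise.

\subsection{The minimum formulas}

\begin{notation}
Set $q=m-1$, $S=N(m-2)$, and $r=\lfloor(S+m)/2\rfloor$. Let
\[
 h(t)=\sum_{i\in\mathbb Z}h_it^i=(1+t+\cdots+t^{q-1})^N.
\]
Following \cite{HYYZ}, put
\[
 B(k)=\binom{N+q+k-1}{N}+\sum_{i\ge q+k}h_i,\qquad
 Q(j)=\sum_{i\ge j}\min\{h_i,h_{i+m+1}\}.
\]
Thus $B(0)=q^N$ and $Q(-1)=Q(0)$. The symbol $\tbin uN$ means $\binom uN$
for $u\ge N$ and zero otherwise. We set $\nn^{-1}=P$ and $\mm^{-1}=\OO$.
\end{notation}

The characteristic enters through two corrections:
\begin{align*}
 D&=\begin{cases}(q^N-(-1)^N)/m,&m\text{ wild},\\
                 0,&m\text{ tame},\end{cases}\\
 \delta_k&=\begin{cases}1,&m\text{ wild},\ N\text{ odd, and }
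                          2k\le(N-1)(m-2),\\
                        0,&\text{otherwise}.\end{cases}
\end{align*}

\begin{thmintro}\label{thm:main}
Over every infinite field, and for all $N\ge1$, $m\ge2$, and $k\ge0$,
\begin{align}
 \min_{f\in\Pall}\mu_k(f)&=B(k)+D,\label{eq:mu}\\
 \min_{f\in\Pall}\tau_k(f)&=B(k)-\tbin{N+k-2}{N}-Q(k-1)+\delta_k.
 \label{eq:tau}
\end{align}
The right-hand sides are lower bounds for every series $f\in\mm^m$.
\end{thmintro}

\begin{thmintro}\label{thm:generic}
There is a nonempty Zariski open set $U\subset P_m\times P_{m+1}$ such
that every series $f=F+g+\cdots$ with $(F,g)\in U$ attains
\eqref{eq:mu} and \eqref{eq:tau} for all $k$ at once. For these series,
\begin{equation}\label{eq:gr}
 \gr_\mm\bigl(\OO/(f,\mm^kJ(f))\bigr)
 \simeq P/(F,\ \nn^kJ(F),\ \nn^{k-1}g).
\end{equation}
\end{thmintro}

The minima are therefore attained in each prescribed degree $d>m$.
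For tame $m$, we can describe the whole locus where a Tjurina minimum is
attained. The tangent cone is not assumed to be smooth.

\begin{thmintro}\label{thm:equality}
Suppose that $m$ is tame. Let $f=F+g+\cdots\in\OO$ have order $m$, and put
$A=P/J(F)$ and $\nu=\max\{r,q+k\}$. Then $\tau_k(f)$ equals the minimum
\eqref{eq:tau} if and only if
\begin{equation}\label{eq:criterion}
 \dim A_{q+k}=h_{q+k}\qquad\text{and}\qquad (A/gA)_{\nu+1}=0.
\end{equation}
If $q+k\le r$, this is equivalent to $\nn^{r+1}\subseteq(J(F),g)$.
\end{thmintro}

The last condition applies to the ordinary Tjurina number, since $q\le r$.
Taking $k$ large shows that $f$ attains all the Tjurina minima exactly
when $A$ has finite length and $\nn^{r+1}\subseteq(J(F),g)$.

\subsection{Relation to earlier work}

For $\K=\mathbb C$, Theorem~\ref{thm:main} is the main theorem of
Hu--Yau--Yu--Zuo \cite{HYYZ}. They prove attainment by
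$\sum x_i^m+(\sum x_i)^{m+1}$ and by general polynomials, and obtain
\eqref{eq:gr} for their explicit family. We use their reduction of the
problem to the ranks of multiplication by $g$. The value $B(k)$ for
complex semihomogeneous germs is due to Liu--Yau--Zhang \cite{LYZ}.
Earlier complex calculations at order zero include those of
Brian\c con--Granger--Maisonobe \cite{BGM} for curves, Wahl \cite{Wahl}
and Eriksson (see \cite[\S1.3]{HYYZ}) for surfaces, and Ma--Zuo \cite{MZ}
for Fermat deformations in any dimension.

Positive characteristic is a natural setting for the higher algebras:
Greuel--Pham \cite{GP} use them there to extend the Mather--Yau theorem.
Ma--Zuo \cite{MZ} bound the ratio of a generalized Milnor number to
$\tau_0$ in every characteristic. Their bound does not give the exact
minimum at a fixed multiplicity.

The attainment argument of \cite{HYYZ} relies on Stanley's theorem
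\cite{Stanley} for monomial complete intersections, which fails in
positive characteristic; see \cite{LaClair}. For fixed $p>0$, tame
$m\ge3$, and large $N$, no germ with Fermat tangent cone minimizes
$\tau_0$ (Proposition~\ref{prop:fermat}). Generic Lefschetz theorems in
positive characteristic are known for other classes of rings. Murai
\cite{Murai} treats certain face rings by degeneration, and
Adiprasito--Katz--Oba--Papadakis--Petrotou \cite{AKOPP} treat generic
Artinian reductions of $F$-pure Gorenstein rings in characteristic two.
Such results do not apply to the partial derivatives of one form, which
cannot be chosen independently. Adjoining one variable at a time is a
familiar device in characteristic zero; see Herzog--Popescu \cite{HP}.

For wild $m$, the differential $dF$ is a section of
$\Omega^1_{\mathbb P^{N-1}}(m)$. The dependence of its zero scheme on the
parity of $N$ belongs to the theory of Buchsbaum--Rim sheaves of
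Migliore--Nagel--Peterson \cite{MNP}. Lemma~\ref{lem:wild} gives a direct
proof of the case that we need. See also Adolphson--Sperber \cite{AS} for
Jacobian rings over arbitrary fields.

\subsection{Structure and proof strategy}

Section~\ref{sec:lengths} computes both sequences under open conditions
on $(F,g)$. Section~\ref{sec:lefschetz} shows that the rank conditions
among them can be satisfied, and this is the main step. In the tame case,
we adjoin a variable subject to an equation that is a derivative, and so
lacks certain monomials. A Euclidean induction passes over these gaps,
provided that products of linear forms replace powers of one linear form.
In the wild case, the Jacobian algebra is no longer Artinian, and we
induct on its hyperplane sections. Section~\ref{sec:main} concludes by
semicontinuity, Section~\ref{sec:equality} proves
Theorem~\ref{thm:equality}, and Section~\ref{sec:examples} gives examples.

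Field extension preserves all the lengths involved, and the $\K$-points
of affine space are Zariski dense over $\overline\K$. We may therefore
assume in the proofs that $\K$ is algebraically closed.

\section{The tangent cone and the two sequences}\label{sec:lengths}

\subsection{Koszul homology of the partial derivatives}

Suppose that forms of positive degrees $d_1,\ldots,d_n$ generate an ideal
$I\subset P$ of height at least $c$. By \cite[Theorem~1.6.16]{BH}, their
Koszul homology satisfies
\begin{equation}\label{eq:koszul}
 H_j=0\quad(j>n-c),\qquad
 H_{n-c}\simeq\Ext^c_P(P/I,P)\bigl(-\textstyle\sum d_j\bigr).
\end{equation}
Let $\KK$ be the Koszul complex of the partials of $F\in P_m$, with
generators $e_1,\ldots,e_N$ of degree $q$. Its graded Euler characteristic
is $h(t)$. If $m$ is wild, then $e=\sum x_ie_i$ is a cycle of degree $m$,
because $\partial e=mF=0$.

\begin{lemma}\label{lem:wild}
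Let $m$ be wild, and suppose that $M=P/J(F)$ has Krull dimension at most
one. Put $\Gamma=M/H^0_\nn(M)$.
\begin{enumerate}
\item If $N$ is odd, then $M=\Gamma$, the module $H_1(\KK)/Pe$ is a copy
of $\K$ in degree $r$, and
\[
 (1-t^m)\Hilb(\Gamma,t)=h(t)+t^r.
\]
\item If $N$ is even, then $H^0_\nn(M)=\K\sigma$ with $\deg\sigma=S/2$,
the module $H_1(\KK)$ is generated by $e$, and
\[
 (1-t^m)\Hilb(\Gamma,t)=h(t)-t^{S/2}.
\]
For $m\ge3$, the ring $\Gamma$ is Gorenstein of dimension one.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:koszul}, $H_j(\KK)=0$ for $j\ge2$. Moreover, $H_1(\KK)$ is a
shift of $\Ext^{N-1}_P(M,P)=\Ext^{N-1}_P(\Gamma,P)$, hence of the
canonical module of $\Gamma$. It has no nonzero submodule of finite
length.

Multiplication by $e$ anticommutes with $\partial$, so $W=e\wedge\KK$ is a
subcomplex. Put $V=\KK/W$. The complex $(\KK,e\wedge)$ is the Koszul
complex of the variables. Hence $e\wedge:V_j(-m)\to W_{j+1}$ is an
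isomorphism for $0\le j<N$, and $V_N=\K(-Nq)$. The differential
$V_N\to V_{N-1}$ vanishes because its target is torsion-free. Thus
\[
 H_N(V)=\K(-Nq),\qquad H_j(V)(-m)\simeq H_{j+1}(W)\quad(0\le j<N).
\]
The long exact sequence of $W\subset\KK$ now gives
$H_j(V)(-m)\simeq H_{j+2}(V)$ for $1\le j<N$, and an exact sequence
\[
 0\to H_2(V)\to M(-m)\xrightarrow{\ e\ }H_1(\KK)\to H_1(V)\to0.
\]
Descend from $H_{N+1}(V)=0$ and $H_N(V)$. For $1\le j\le N+1$, we find
that $H_j(V)$ vanishes if $N-j$ is odd, and is a copy of $\K$ in degree
$(S+jm)/2$ if $N-j$ is even.

For odd $N$, the module $M(-m)$ embeds in $H_1(\KK)$, with cokernel
$\K(-r)$. Hence $M=\Gamma$. For even $N$, we obtain
$M/\K\sigma\simeq H_1(\KK)(m)$ with $\deg\sigma=S/2$. This quotient is
$\Gamma$, so its canonical module is cyclic. It is nonzero if $m\ge3$.
The Hilbert series follow from
$\Hilb(M,t)-\Hilb(H_1(\KK),t)=h(t)$.
\end{proof}

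Let $c$ be a form of positive degree such that $M/cM$ has finite length.
Then $c$ is a nonzerodivisor on $\Gamma$, and
\begin{equation}\label{eq:section}
 0\to H^0_\nn(M)\to M/cM\to\Gamma/c\Gamma\to0
\end{equation}
is exact. In particular, the Hilbert function of $M/cM$ depends only on
$N$, $m$, and $\deg c$.

From now on put $A=P/(F,J(F))$. We call $F$ \emph{smooth} if $A$ has
finite length. For tame $m$, we have $A=P/J(F)$, which is then a complete
intersection. For wild $m$, apply \eqref{eq:section} with $c=F$. In both
cases a smooth form satisfies
\begin{equation}\label{eq:hilbA}
 \Hilb(A,t)=h(t)+\delta_0t^r.
\end{equation}

\subsection{The Tjurina sequence}

We use the standard lifting argument for initial forms. Assign degrees to
the bases of two finite free $\OO$-modules. Let $\phi$ be a map between
them that respects the resulting filtrations, and let $\phi^*$ be the
associated graded map.

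\begin{lemma}\label{lem:lift}
Suppose that each nonzero homogeneous element of $\ker\phi^*$ of degree
less than $v$ is the initial form of an element of $\ker\phi$. Then the
initial form of any element of order $v$ in the image of $\phi$ lies in
the image of $\phi^*$.
\end{lemma}
\begin{proof}
Let $\phi(l)$ have order $v$. If $l$ has order less than $v$, its initial
form lies in $\ker\phi^*$. Subtracting a lift in $\ker\phi$ raises the
order of $l$. After finitely many steps, $l$ has order $v$.
\end{proof}

Consider the following condition on a pair $(F,g)$:
\begin{equation}\label{eq:R}
 \begin{gathered}
 F\text{ is smooth},\qquad (A/gA)_{r+1}=0,\\
 g:A_i\to A_{i+m+1}\text{ is injective whenever }i+m+1\le r.
 \end{gathered}
\end{equation}

\begin{proposition}\label{prop:tau}
If $f=F+g+\cdots$ satisfies \eqref{eq:R}, then \eqref{eq:gr} holds, and
$\tau_k(f)$ equals the right-hand side of \eqref{eq:tau} for every $k$.
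\end{proposition}
\begin{proof}
Put $I_k=(f,\mm^kJ(f))$ and $I_k^*=(F,\nn^kJ(F),\nn^{k-1}g)$. Define
\begin{equation}\label{eq:euler}
 f^\flat=\sum_i x_if_{x_i}-mf=g+\text{higher terms}.
\end{equation}
Since $\mm^{k-1}f^\flat\subseteq I_k$, the initial ideal of $I_k$ contains
$I_k^*$. We also have
\begin{equation}\label{eq:pieces}
 (P/I_k^*)_v=
 \begin{cases}(P/(F))_v,&v<q+k,\\ A_v,&v=q+k,\\ (A/gA)_v,&v>q+k.\end{cases}
\end{equation}
Neither assertion uses \eqref{eq:R}.

\emph{Step 1. There are no other initial forms.}
Let $bf+\sum b_if_{x_i}$ have order $v$, where $b_i\in\mm^k$. If
$v\le q+k$, every summand has order at least $v$, so the initial form lies
in $I_k^*$. If $v>\max\{r,q+k\}$, then $(I_k^*)_v=P_v$. In the remaining
range $q+k<v\le r$, we have $(I_k^*)_v=(I_0^*)_v$ and $I_k\subseteq I_0$.
By Lemma~\ref{lem:lift}, it suffices to lift each relation
\[
 \textstyle\sum b_iF_{x_i}+bF+ug=0
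\]
of degree less than $r$ to a relation among $f_{x_i}$, $f$, and $f^\flat$.
Koszul relations lift, and Euler's relation $\sum x_iF_{x_i}-mF=0$ lifts
by \eqref{eq:euler}. We show that these generate in the required degrees.

Injectivity of $g$ gives $u\in(F,J(F))$. Subtracting Koszul relations, we
may assume $u=0$. If $m$ is tame, Euler's relation removes $b$, and what
remains is a Koszul relation. If $m$ is wild, then $F$ is a nonzerodivisor
on $\Gamma$ and $\deg b<r-m<S/2$. Lemma~\ref{lem:wild} gives $b\in J(F)$,
so Koszul relations remove $b$. The same lemma shows that $e$ generates
$H_1(\KK)$ in degrees less than $r$. This proves \eqref{eq:gr}.

\emph{Step 2. The length.}
The degrees $v<q+k$ in \eqref{eq:pieces} contribute
\[
 \binom{N+q+k-1}{N}-\tbin{N+k-2}{N}.
\]
By \eqref{eq:hilbA}, we have
$\sum_{v\ge q+k}\dim A_v=\sum_{v\ge q+k}h_v+\delta_k$. Here we use that,
for odd $N$, the inequality $q+k\le r$ means $2k\le(N-1)(m-2)$.
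It remains to subtract the ranks of $g:A_i\to A_{i+m+1}$ for $i\ge k-1$.

If $i+m+1\le r$, the rank is $h_i$, and $2i+m+1\le S$. Otherwise the rank
is $h_{i+m+1}$, and $2i+m+1\ge S$. The sequence $(h_i)$ is unimodal and
symmetric about $S/2$ \cite[Lemma~2.5]{HYYZ}. Hence the rank is
$\min\{h_i,h_{i+m+1}\}$ in both cases, and the ranks sum to $Q(k-1)$.
\end{proof}

\subsection{The Milnor sequence}

\begin{proposition}\label{prop:mu}
For $(F,g)$ in a nonempty open subset of $P_m\times P_{m+1}$, every series
$f=F+g+\cdots$ satisfies $\mu_k(f)=B(k)+D$ for all $k$.
\end{proposition}
\begin{proof}
Take $F$ smooth, as is possible by Bertini's theorem. Recall that $N$
series whose initial forms are a regular sequence generate an ideal whose
colength is the product of their orders. This follows from
Lemma~\ref{lem:lift}, and it gives $\mu_0(f)=q^N$ for tame $m$.

For wild $m$, we compute $\mu_0$ on polar curves. Let $f'$ and $F'$ be the
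restrictions of $f$ and $F$ to $x_N=0$, and take $F'$ smooth as well.
Euler's relation shows that a common zero of
$F_{x_1},\ldots,F_{x_{N-1}}$ satisfies $x_NF_{x_N}=0$. It is therefore a
zero of $J(F)$ or of $(x_N,J(F'))$, and there are finitely many such points
in $\mathbb P^{N-1}$. For general $g$, the forms
$F_{x_1},\ldots,F_{x_{N-1}},g$ are a regular sequence. In the
one-dimensional Cohen--Macaulay ring
$R=\OO/(f_{x_1},\ldots,f_{x_{N-1}})$, we have $x_Nf_{x_N}=f^\flat$. Thus
\[
 \mu_0(f)+\mu_0(f')=\dim R/f_{x_N}R+\dim R/x_NR
 =\dim R/f^\flat R=q^{N-1}(m+1).
\]
Induction on $N$, starting from the value $1$ in zero variables, gives
$\mu_0(f)=q^N+(q^N-(-1)^N)/m$.

In either case, the $f_{x_i}$ form a regular sequence. Hence
\[
 J(f)/\mm^kJ(f)\simeq\OO^N/(\mm^k\OO^N+\mathcal B),
\]
where $\mathcal B$ is generated by their Koszul relations. Since
$H_2(\KK)=0$, Lemma~\ref{lem:lift} shows that the initial module of
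$\mathcal B$ is $\partial\KK_2$. As $H_j(\KK)=0$ for all $j\ge2$, the
Euler characteristic gives $\dim(\KK_1/\partial\KK_2)_v=\dim P_v-h_v$.
Therefore
\[
 \mu_k(f)-\mu_0(f)=\sum_{v<q+k}(\dim P_v-h_v)=B(k)-q^N.\qedhere
\]
\end{proof}

\section{Attainment by a Lefschetz theorem}\label{sec:lefschetz}

\subsection{Products of linear forms}

All algebras in this section are standard graded.

\begin{definition}
Let $s$ be an integer. An algebra $C$ has property $\PL(s)$ if, for all
$i\ge0$ and $t\ge1$ with $2i+t\le s$, some product of $t$ linear forms is
injective on $C_i$. It has property $\SL(s)$ if each such product can be
taken to be a power of a single linear form.
\end{definition}

These are finitely many rank conditions. If they hold, general linear
forms satisfy all of them, and they are open in families of algebras with
constant Hilbert function. Both properties are vacuous for $s\le0$.

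\begin{theorem}\label{thm:lefschetz}
In every characteristic, a general form $F\in P_m$ is smooth, and
$A=P/(F,J(F))$ has property $\PL(S)$.
\end{theorem}

By \eqref{eq:hilbA} and openness, it suffices to construct one such form.

\begin{remark}
One cannot replace $\PL$ by $\SL$ here. For $p=2$, $N=2$, and $m=3$, every
smooth $F$ has $J(F)=(x_1^2,x_2^2)$. Then all squares of linear forms
vanish in $A$, although $S=2$.
\end{remark}

\subsection{Monic extensions}

Let $\psi,\gamma\in C[w]$ be homogeneous and monic in $w$, of degrees $a$
and $b$. Both are nonzerodivisors. Consequently,
\begin{equation}\label{eq:swap}
 \gamma\text{ is injective on }(C[w]/(\psi))_{d-b}
 \iff\psi\text{ is injective on }(C[w]/(\gamma))_{d-a},
\end{equation}
since each side says that $H_1(\psi,\gamma;C[w])_d=0$. We call the pair
\emph{exact in degree $d$} when this holds. The quotients are free over
$C$, so exactness is an open condition on the coefficients.

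The next lemma allows the gaps created by differentiation in positive
characteristic.

\begin{lemma}\label{lem:gaps}
Let $C$ have property $\PL(s)$. Let $E\subseteq\{0,\ldots,a\}$ contain $0$,
$a$, and at least one of any two consecutive integers in this range. For
a general
\begin{equation}\label{eq:shape}
 \psi=w^a+\sum_{j\in E,\ j<a}c_jw^j,\qquad c_j\in C_{a-j},
\end{equation}
the algebra $C[w]/(\psi)$ has property $\PL(s+a-1)$.
\end{lemma}
\begin{proof}
We prove the following assertion for all $C$, $s$, and $E$, by induction
on $a+b$. If $2d\le s+a+b-1$, there are a polynomial $\psi$ of shape
\eqref{eq:shape} and a product $\gamma=\prod_{j=1}^b(w+\ell_j)$, with
$\ell_j\in C_1$, which are exact in degree $d$. The lemma follows by
taking $d=i+b$ and intersecting finitely many open sets. The assertion is
trivial for $a=0$ or $b=0$.

For a general product $G$ of $t$ linear forms of $C$, put $C_G=C/(0:G)$.
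This algebra has property $\PL(s-t)$, and $C_i\to(C_G)_i$ is bijective
whenever $2i+t\le s$. If $\theta\in C[w]$ is monic, freeness shows that an
element of $C[w]/(\theta)$ is killed by $G$ exactly when it vanishes in
$C_G[w]/(\theta)$.

\emph{Case 1: $1\le a\le b$.}
Take $t=1$. Since $2(d-1)\le(s-1)+a+(b-1)-1$, induction over $C_G$ gives a
pair $\psi,\gamma'$ of degrees $a,b-1$, exact in degree $d-1$. Lift their
coefficients and linear factors to $C$.

Suppose that $G\gamma'u=0$ with $u\in(C[w]/(\psi))_{d-b}$. Then $\gamma'u$,
and hence $u$, vanishes over $C_G$. The coefficients of $u$ have degree at
most $d-b$, and
\[
 2(d-b)+1\le s+a-b\le s.
\]
Thus $u=0$. It follows that $(\epsilon w+G)\gamma'$ is also injective in
this degree for general $\epsilon\ne0$. Take
$\gamma=(w+\epsilon^{-1}G)\gamma'$.

\emph{Case 2: $a>b\ge1$.}
Choose $t\in\{1,2\}$ with $a-t\in E$. We have
$2(d-t)\le(s-t)+(a-t)+b-1$. Induction over $C_G$, with the set
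$E\cap\{0,\ldots,a-t\}$, gives a pair $\psi',\gamma$ of degrees $a-t,b$,
exact in degree $d-t$. Lift it to $C$.

By \eqref{eq:swap}, $\psi'$ is injective on $(C_G[w]/(\gamma))_{d-a}$.
Moreover,
\[
 2(d-a)+t\le s+t-(a-b+1)\le s.
\]
As in Case~1, $G\psi'$ is injective on $(C[w]/(\gamma))_{d-a}$. So is
$\epsilon w^a+G\psi'$ for general $\epsilon\ne0$. The polynomial
$\psi=w^a+\epsilon^{-1}G\psi'$ has shape \eqref{eq:shape}, as required.
\end{proof}

Without gaps, powers of one linear form can be retained.

\begin{lemma}\label{lem:nogaps}
Let $C$ have finite length and property $\SL(s)$, and let $a,b\ge1$.
\begin{enumerate}
\item $C[w]/(w^b)$ has property $\PL(s+b-1)$.
\item For a general monic $\psi$ of degree $a$, the algebra $C[w]/(\psi)$
has property $\SL(s+a-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For general $\ell\in C_1$, decompose $C$ into graded $\K[\ell]$-modules
$(\K[\ell]/(\ell^n))(-j)$. Property $\SL(s)$ gives $n\ge s-2j+1$ for each
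summand. Suppose that $2i+a\le s+b-1$, and put $v=i-j$. Then
$a\le(n-1-v)+(b-1-v)$. Hence $a=\alpha+\beta$ with
\[
 0\le\alpha\le\max\{0,n-1-v\},\qquad 0\le\beta\le\max\{0,b-1-v\}.
\]
The monomial $\ell^\alpha w^\beta$ is injective on the degree-$v$ part of
$\K[\ell,w]/(\ell^n,w^b)$. A general binary form $\psi(\ell,w)$ of degree
$a$ is therefore injective on $(C[w]/(w^b))_i$. Binary forms split into
linear factors, which proves~(1).

We may take $\psi$ monic in $w$. By \eqref{eq:swap}, $w^b$ is injective on
$(C[w]/(\psi))_{i'}$ for $i'=i+a-b$. The inequality on $i$ is equivalent to
$2i'+b\le s+a-1$. Varying $i$ and $b$ proves~(2).
\end{proof}

\subsection{The tame case}

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz} for tame $m$]
Induct on $N$, starting with the algebra $\K$ in zero variables. Let $F'$
be a smooth form in $x_1,\ldots,x_{N-1}$ whose Jacobian algebra $C$ has
property $\PL((N-1)(m-2))$. Put $w=x_N$ and
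\[
 E=\{j:\ 0\le j\le q,\ j+1\ne0\text{ in }\K\}.
\]
This set satisfies the hypotheses of Lemma~\ref{lem:gaps}; it contains $q$
because $m$ is tame. We obtain $\psi$ such that $C[w]/(\psi)$ has property
$\PL(S)$. Lift its coefficients to forms in $x_1,\ldots,x_{N-1}$. By the
choice of $E$, we have $\psi=H_w$ for some $H\in P_m$.

For $\epsilon\ne0$,
\[
 J(F'+\epsilon H)=
 (F'_{x_1}+\epsilon H_{x_1},\ldots,
  F'_{x_{N-1}}+\epsilon H_{x_{N-1}},\ \psi).
\]
At $\epsilon=0$, the right-hand side defines the Artinian complete
intersection $C[w]/(\psi)$. The Hilbert function is constant near
$\epsilon=0$, so $F'+\epsilon H$ has the required properties for general
$\epsilon$.
\end{proof}

\subsection{The wild case}

We first compare a one-dimensional algebra with its hyperplane section.

\begin{lemma}\label{lem:cone}
Let $\Gamma=P/I$ have dimension one, let $x_N$ be a nonzerodivisor on it,
and put $C=\Gamma/x_N\Gamma$. Let $\psi\in P$ be a form of positive degree,
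monic in $x_N$. For general $\epsilon$, the form
$c=\psi(x_1,\ldots,x_{N-1},x_N/\epsilon)$ is a nonzerodivisor on $\Gamma$.
The algebras $\Gamma/c\Gamma$ are, up to isomorphism, the general members
of a family with constant Hilbert function and special member
$C[x_N]/(\psi)$.
\end{lemma}
\begin{proof}
Substitute $\epsilon x_N$ for $x_N$ in generators of $I$, obtaining an
ideal $I_\epsilon$. Then $P/I_\epsilon\simeq\Gamma$ for $\epsilon\ne0$, and
$P/I_0=C[x_N]$. These rings are Cohen--Macaulay of dimension one and have
the same Hilbert function. The quotient $P/(I_\epsilon,\psi)$ has finite
length at $\epsilon=0$, hence on a neighborhood of $0$. There $\psi$ is a
nonzerodivisor, so these quotients form the required family.
\end{proof}

In the next statement, a subscript $N$ on $M$, $\Gamma$, or $S$ records the
number of variables.

\begin{proposition}\label{prop:tower}
Let $m\ge3$ be wild. For every $N\ge1$, there is a form $F_{(N)}$ of degree
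$m$ such that $M_N/x_NM_N$ has finite length and
$C_N=\Gamma_N/x_N\Gamma_N$ has property $\SL(S_N-q)$.
\end{proposition}
\begin{proof}
Start with $F_{(1)}=0$, for which $C_1=\K$. For $N\ge2$, choose a general
form $\psi$ of degree $q$ in $x_1,\ldots,x_{N-1}$, monic in $x_{N-1}$.
Apply Lemma~\ref{lem:cone} to $\Gamma_{N-1}$ and $\psi$, obtaining a form
$c_N$. By Lemma~\ref{lem:nogaps}(2),
\[
 Y_N=\Gamma_{N-1}/c_N\Gamma_{N-1}
\]
has property $\SL(S_{N-1}-1)=\SL(S_N-q)$. Define
$F_{(N)}=F_{(N-1)}+x_Nc_N$. Differentiating gives
\[
 M_N/x_NM_N=M_{N-1}/c_NM_{N-1}.
\]
This algebra has finite length, so Lemma~\ref{lem:wild} applies to
$F_{(N)}$.

\emph{Odd $N$.}
Here $C_N=M_{N-1}/c_NM_{N-1}$. By \eqref{eq:section}, the surjection
$C_N\to Y_N$ has its kernel in degree $S_{N-1}/2$. All source degrees
occurring in $\SL(S_{N-1}-1)$ are smaller, so $C_N$ inherits this property.
For use in the next step, note that $Y_N$ is Gorenstein of socle degree
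$S_{N-1}-1$, by Lemma~\ref{lem:wild}(2).

\emph{Even $N$.}
Now $C_N=Y_N/\K\sigma$, where $\sigma$ is a socle element of degree
$S_N/2$. Let $\ell$ be general, $2i+t\le S_N-q$, and $0\ne u\in(Y_N)_i$. We
must show that $\ell^tu\notin\K\sigma$. This is clear unless $i+t=S_N/2$.
It is also clear if $2i+t<S_N-q$, since then $\ell^{t+1}u\ne0$. The only
remaining case is
\[
 t=q,\qquad i=S_N/2-q=S_{N-2}/2-1.
\]
For $N=2$ this case does not occur.

If $i=0$, then $N=4$ and $m=p=3$. By Lemma~\ref{lem:wild}, $C_4$ has Hilbert
function $(1,3,1)$. Squares of linear forms span the quadrics in odd
characteristic, so $\ell^2\ne0$ in $C_4$.

Suppose that $i>0$, and write $w=x_{N-1}$. By the preceding odd step,
\[
 C_{N-1}[w]/(\psi)\longrightarrow Y_{N-1}[w]/(\psi)
\]
is surjective, and it is bijective in degree $i$. The target is Gorenstein
of socle degree $S_{N-2}+q-2=2i+q$. Since $\psi$ is general, the target
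also has property $\SL(2i+q)$, by Lemma~\ref{lem:nogaps}(2). As
$i+q<2i+q$, multiplication by $\ell^q$ takes no nonzero element of degree
$i$ into its socle. Consequently, the linear map
\[
 u\longmapsto(x_1\ell^qu,\ldots,x_{N-1}\ell^qu)
\]
is injective on the degree-$i$ part of $C_{N-1}[w]/(\psi)$. This is an open
condition, so Lemma~\ref{lem:cone} transfers it to $Y_N$. Hence
$\ell^qu\notin\K\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz} for wild $m$]
For $m=2$, any smooth quadric works, since $S=0$. For $m\ge3$, take
$F=F_{(N)}$. By Lemma~\ref{lem:nogaps}(1), the algebra
$C_N[x_N]/(x_N^m)$ has property $\PL(S-q+m-1)=\PL(S)$.
Lemma~\ref{lem:cone} gives the same property for $\Gamma/x_N^m\Gamma$. It
passes to $M/x_N^mM$, since \eqref{eq:section} identifies the two algebras
in degrees less than $S/2$.

The algebras $M/(x_N^m+\epsilon F)M$ have constant Hilbert function near
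$\epsilon=0$, so their general member has property $\PL(S)$. Because $m$
is wild, the form $F+\epsilon^{-1}x_N^m$ has the same partial derivatives
as $F$. It is therefore smooth and has the required algebra $A$.
\end{proof}

\begin{corollary}\label{cor:R}
Condition \eqref{eq:R} defines a nonempty open subset of
$P_m\times P_{m+1}$.
\end{corollary}
\begin{proof}
Openness follows from \eqref{eq:hilbA}. Take $F$ as in
Theorem~\ref{thm:lefschetz}, and let $g$ be a general product of $m+1$
linear forms. If $i+m+1\le r$, then $2i+m+1\le S$, so $g$ is injective on
$A_i$.

For surjectivity, put $i=S-r-1$ and $t=2r+2-S\in\{m+1,m+2\}$. If $i<0$,
then $A_{r+1}=0$. Otherwise $2i+t=S$, and \eqref{eq:hilbA} gives
$\dim A_i=h_i=h_{r+1}=\dim A_{r+1}$. A general product of $t$ linear forms
thus maps $A_i$ onto $A_{r+1}$. We may take $g$ to be the product of the
first $m+1$ factors, and then $(A/gA)_{r+1}=0$.
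\end{proof}

\section{Proof of the minimum theorem}\label{sec:main}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:generic}]
Let $U$ be the intersection of the open sets in Proposition~\ref{prop:mu}
and Corollary~\ref{cor:R}. Propositions~\ref{prop:tau} and~\ref{prop:mu}
show that every $f=F+g+\cdots$ with $(F,g)\in U$ has the values
\eqref{eq:mu} and \eqref{eq:tau} and satisfies \eqref{eq:gr}. The
polynomials $F+g$ belong to $\Pall$.

For the lower bounds, fix $k$, and take an integer $n$ larger than $m+1$
and larger than both asserted values. The functions
\begin{equation}\label{eq:jets}
 \dim\OO/(\mm^kJ(f)+\mm^n),\qquad
 \dim\OO/((f)+\mm^kJ(f)+\mm^n)
\end{equation}
are coranks of matrices depending linearly on $f\in\mm^m/\mm^{n+1}$. They
are therefore upper semicontinuous on this affine space. An ideal of
colength less than $n$ contains $\mm^n$. Hence the functions
\eqref{eq:jets} take the asserted values on the dense open set lying over
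$U$, and they are at least these values everywhere. Since they are bounded
above by $\mu_k(f)$ and $\tau_k(f)$, respectively, both lower bounds hold
for all $f\in\mm^m$.
\end{proof}

\section{The germs attaining a Tjurina minimum}\label{sec:equality}

Throughout this section $m$ is tame, so $A=P/J(F)$. Let $\KK'$ be the
Koszul complex of $F_{x_1},\ldots,F_{x_N},g$, with an additional generator
$e_0$ of degree $m+1$. Its Euler characteristic in degree $v$ is
$h_v-h_{v-m-1}$. By Proposition~\ref{prop:tau} and \eqref{eq:pieces}, the
minimum \eqref{eq:tau} equals
\begin{equation}\label{eq:value}
 \sum_{v<q+k}\dim(P/(F))_v+\chi,\qquad
 \chi=h_{q+k}+\sum_{q+k<v\le\nu}(h_v-h_{v-m-1}).
\end{equation}

\begin{lemma}\label{lem:dual}
If $(A/gA)_{r+1}=0$, then $\dim A_v=h_v$ and
$\dim(A/gA)_v=h_v-h_{v-m-1}$ for every $v\le r$.
\end{lemma}
\begin{proof}
By \eqref{eq:koszul} and graded local duality, $H_j(\KK')=0$ for $j\ge2$,
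and $H_1(\KK')_v$ is dual to $(A/gA)_{S+m+1-v}$. The latter vanishes for
$v\le r$. The Euler characteristic gives the second formula. Since
$H_1(\KK')$ surjects onto $(0:_Ag)(-m-1)$, the form $g$ is injective on
$A_{v-m-1}$ for $v\le r$. The first formula follows by induction on $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Lemma~\ref{lem:dual} proves the last assertion of the theorem. If
\eqref{eq:criterion} holds, the same lemma and \eqref{eq:pieces} show that
$P/I_k^*$ has length \eqref{eq:value}. This length bounds $\tau_k(f)$ from
above, so $\tau_k(f)$ is minimal. Conversely, suppose that $\tau_k(f)$ is
minimal.

\emph{Step 1. We prove \eqref{eq:criterion} under the assumption}
\begin{equation}\label{eq:H}
 H_j(\KK)=0\quad\text{and}\quad H_j(\KK')_v=0\qquad(j\ge2,\ v\le r).
\end{equation}
Filter $L=\mm^{k-1}e_0\oplus\bigoplus_{i=1}^N\mm^ke_i$ by total degree.
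Define $\phi:L\to\OO$ by $e_0\mapsto f^\flat$ and $e_i\mapsto f_{x_i}$.
Equation \eqref{eq:euler} gives $\mm^{k-1}f\subseteq\phi(L)$, because $m$
is invertible. Hence $\phi(L)=I_k\cap\mm^{q+k}$, and minimality says that
$\dim\mm^{q+k}/\phi(L)=\chi$.

The graded pieces of $L$ are $(\KK_1)_{q+k}$ and $(\KK'_1)_v$ for $v>q+k$.
Consider the induced map
\[
 \bar\phi:L/L^{>\nu}\longrightarrow\mm^{q+k}/\mm^{\nu+1}.
\]
Choose a basis of the Koszul boundaries in each graded piece of degree at
most $\nu$, and lift it to Koszul relations among $f_{x_i}$ and $f^\flat$.
The lifts lie in $\ker\phi$ and are independent modulo $L^{>\nu}$. Let
$T\subseteq\ker\bar\phi$ be their span. By \eqref{eq:H}, taking Euler
characteristics degree by degree gives
\[
 \dim\coker\bar\phi=\chi+\dim(\ker\bar\phi/T).
\]
The left-hand side is at most $\dim\mm^{q+k}/\phi(L)=\chi$. It follows that
$\ker\bar\phi=T$ and $\mm^{\nu+1}\subseteq\phi(L)$.

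Write any element of $\mm^{\nu+1}$ as $\phi(l)$. The class of $l$ lies in
$T$, so subtracting an element of $\ker\phi$ puts $l$ in $L^{>\nu}$. Taking
terms of degree $\nu+1$ gives $(A/gA)_{\nu+1}=0$. If $\nu=q+k$, then
$\coker\bar\phi=A_{q+k}$ has dimension $\chi=h_{q+k}$. Otherwise $\nu=r$,
and Lemma~\ref{lem:dual} gives $\dim A_{q+k}=h_{q+k}$.

\emph{Step 2. Removal of the assumption.}
If $(J(F),g)$ is $\nn$-primary, then \eqref{eq:H} follows from
\eqref{eq:koszul}. Suppose that it is not. Then $N\ge2$, and we may assume
that $o=[1:0:\cdots:0]$ is a common zero. Thus $f$ lies in the linear space
of series in $\mm^m$ having no terms $x_1^qx_j$, $1\le j\le N$, and no term
$x_1^{m+1}$. By semicontinuity of \eqref{eq:jets} and Nakayama's lemma,
$\tau_k$ is still minimal for a general member of this space. Replace $f$
by such a member.

Then $o$ is the only projective zero of $J(F)$. For $m=2$, the form $F$ is
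a quadric of rank $N-1$. For $m\ge3$, vanishing of $J(F)$ at any second
point imposes $N$ further independent conditions, whereas that point
varies in dimension $N-1$.

In the affine chart at $o$, the Hessian of $F$ has rank at least $N-2$,
also in characteristic two, and the linear part of $g$ is general. Hence
$(J(F),g)$ has saturation $(x_2,\ldots,x_N)$. By \eqref{eq:koszul}, we have
$H_j(\KK)=0$ for $j\ge2$, $H_j(\KK')=0$ for $j\ge3$, and
\[
 H_2(\KK')\simeq\Ext_P^{N-1}(\K[x_1],P)(-Nq-m-1)
 \simeq\K[x_1](-S-m-2).
\]
Since $r<S+m+2$, assumption \eqref{eq:H} holds. Step~1 now gives
$(A/gA)_{\nu+1}=0$, contradicting the common zero at $o$.
\end{proof}

\section{Boundary cases and examples}\label{sec:examples}

\subsection{Wild multiplicities}

For $N=1$ and wild $m$, the polynomial $x^m+x^{m+1}$ has $\mu_k=m+k$ and
$\tau_k=m$. This agrees with $D=1$ and with $\delta_k=1$ only at $k=0$. For
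$m=p=2$, the minima of $\mu_0$ and $\tau_0$ are both $1$ for even $N$ and
both $2$ for odd $N$. Further values appear in Table~\ref{tab:wild}.

\begin{table}[ht]
\centering
\caption{Minima at $k=0,\ldots,4$ for wild multiplicities.}
\label{tab:wild}
\begin{tabular}{ccc}
\toprule
$(N,m,p)$ & $\min\mu_k$ & $\min\tau_k$\\
\midrule
$(2,5,5)$ & $19,21,25,31,39$ & $15,17,21,25,30$\\
$(3,3,3)$ & $11,14,23,38,59$ & $9,12,19,31,46$\\
$(3,4,2)$ & $34,37,46,64,91$ & $26,29,38,53,74$\\
$(4,3,3)$ & $21,25,41,75,131$ & $15,19,35,65,111$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Tangent cones of minimizers}

\begin{proposition}\label{prop:fermat}
Fix $p>0$ and a tame $m\ge3$. For all sufficiently large $N$, no series with
initial form $\sum x_i^m$ minimizes $\tau_0$.
\end{proposition}
\begin{proof}
For a minimizer, Theorem~\ref{thm:equality} and Lemma~\ref{lem:dual} give
\[
 \dim A/gA=\sum_{v=r-m}^{r}h_v\le(m+1)\max_v h_v.
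\]
By the central limit theorem, this is $o(q^N)$ as $N\to\infty$. On the
other hand, fix $n$ with $p^n\ge q$. In $A=P/(x_1^q,\ldots,x_N^q)$ we have
$g^{p^n}=0$, and therefore $\dim A/gA\ge q^N/p^n$.
\end{proof}

\begin{example}
The particular attainer of \cite{HYYZ} can already fail for curves. In
characteristic two, $(x+y)^6\in(x^4,y^4)$, so $x^5+y^5+(x+y)^6$ has
$\tau_0=16$. The minimum $15$ is attained by $x^5+y^5+x^3y^3$.
\end{example}

\begin{example}
Over $\mathbb C$, let $f=xyz+x^3+y^3+z^4$. Here $r=3$, and the algebra
$P/(J(F),z^4)$ has Hilbert function $(1,3,3,1)$. By
Theorem~\ref{thm:equality}, $f$ attains the minima $\tau_0=8$ and
$\tau_1=11$, although its tangent cone is a nodal cubic. It does not attain
the minimum for any $k\ge2$, because $A_{k+2}\ne0$.
\end{example}

\begin{remark}
The lower bounds of Theorem~\ref{thm:main} hold over finite fields as well,
by extension of scalars. Attainment holds over all sufficiently large
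finite fields of characteristic $p$, since $U$ can be defined by rank
conditions over $\mathbb F_p$. We do not prove attainment over every finite
field. For wild $m$, Theorem~\ref{thm:generic} provides an open set of
minimizers, but we do not describe all of them.
\end{remark}

\end{document}
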